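# On the Sidon Constant of Dirichlet Polynomials: Beyond Random Signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let $S(N)$ be the Sidon constant of Dirichlet polynomials of length $N$. Independent signs on smooth integers show that $S(N)$ is at least about $M(N)^{1/2}$, where $M(N)=\max_\tau\Psi(N,p_\tau)/\tau$. We prove that*
$$(\log N)^{1/8-o(1)}\le \frac{S(N)}{M(N)^{1/2}}\le(\log N)^{1/4+o(1)}.$$
*Thus the classical random polynomials miss the Sidon constant by a power of $\log N$. The lower bound combines a vector-valued Rudin–Shapiro identity with the metric entropy method. The upper bound rests on transport of measure.*

*AMS Subject Classification:* 30B50, 43A46, 11N25, 60G15.
*Keywords:* Dirichlet polynomials, Sidon constant, Rudin–Shapiro polynomials, smooth numbers, metric entropy.

## 1. Introduction and main results

Bohr [B] asked how far apart the abscissas of uniform and of absolute convergence of a Dirichlet series can be. Bohnenblust and Hille [BH] showed that the answer is $1/2$. The quantitative form of the question concerns the Sidon constant
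$$S(N)=\sup\Big\{\sum_{n\le N}|c_n|\ :\ \sup_{t\in\mathbf R}\Big|\sum_{n\le N}c_nn^{-it}\Big|\le1\Big\}.$$

We use Bohr's passage to several variables. Let $p_1<p_2<\dots$ be the primes, and attach to each prime $p$ a variable $z_p$ on the unit circle. For $n=\prod p^{a_p}$ put $z^n=\prod z_p^{a_p}$. By Kronecker's theorem,
$$\sup_{t\in\mathbf R}\Big|\sum_{n\le N}c_nn^{-it}\Big|=\|Q\|_\infty,\qquad Q(z)=\sum_{n\le N}c_nz^n.\tag{1.1}$$
All $L^q$ norms below refer to Haar measure on the torus.

Work of Queffélec [Q], Konyagin and Queffélec [KQ], de la Bretèche [dlB], and Defant, Frerick, Ortega-Cerdà, Ounaïes and Seip [DFOOS] led to the formula
$$S(N)=\sqrt N\exp\Big\{-\Big(\frac1{\sqrt2}+o(1)\Big)\sqrt{\log N\log\log N}\Big\}.\tag{1.2}$$
Brevig [Br] estimated the error term. The resulting upper and lower bounds still differ by a factor $\exp\{(\log N)^{1/2+o(1)}\}$. More recently, Pellegrino and Teixeira [PT] determined the Sidon constant of $m$-homogeneous polynomials in $n\ge m^2$ variables up to a power of $m$.

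The lower bound in (1.2) comes from random signs. Let $P^+(n)$ be the largest prime factor of $n$, let $\Psi(x,y)$ count the integers $n\le x$ with $P^+(n)\le y$, and put
$$\mathcal E_\tau=\{n\le N: P^+(n)\le p_\tau\},\qquad M(N)=\max_\tau\frac{\Psi(N,p_\tau)}{\tau}.$$
The polynomials $\sum_{n\in\mathcal E_\tau}\pm n^{-it}$ were studied in [Q] and by Lifshits and Weber [LW]. For $\tau$ near the maximizer, their mean supremum is $(\tau\Psi(N,p_\tau))^{1/2}$ up to a factor $O(\sqrt{\log\log N})$. They therefore give the value $M(N)^{1/2}$ for the Sidon ratio, with the same precision. We show that this value is too small, and bound the discrepancy.

**Theorem 1.1.** *a) Upper bound. For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $N\ge3$,*
$$S(N)\le C_\varepsilon\,M(N)^{1/2}(\log N)^{1/4+\varepsilon}.$$
*b) Lower bound. There is $c>0$ such that, for all large $N$,*
$$S(N)\ge c\,M(N)^{1/2}\,\frac{(\log N)^{1/8}}{(\log\log N)^5}.$$

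The quantity $M(N)$ is explicit. Write $L=\log N$ and let $\rho$ be Dickman's function. For $v>1$ let $\xi(v)$ be the positive root of $e^\xi=1+v\xi$. Define $\ell$ by $\ell^2=L\,\xi(L/\ell)$. Then
$$\ell\sim\sqrt{\tfrac12L\log L},\qquad M(N)\asymp N\ell e^{-\ell}\rho(L/\ell).$$

**Sharpness of the result.** The ratio $\Psi(N,y)/\pi(y)$ stays comparable to its maximum while $\log y$ crosses an interval of length $\sqrt\ell=(\log N)^{1/4+o(1)}$. This is the Gaussian profile behind the work of Erdős, Ivić and Pomerance [EIP] on $\sum1/P^+(n)$.

We prove that each unit subinterval contributes at most $M(N)^{1/2}(\log N)^{o(1)}$ to $S(N)$. The upper bound adds these contributions, while the construction realizes their quadratic sum. This accounts for the exponents $1/4$ and $1/8$. We have not determined the true exponent between them.

Below the critical interval there is no such gap. Let $S(N,\tau)$ be the Sidon constant of the polynomials supported on $\mathcal E_\tau$.

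**Theorem 1.2.** *Fix $1/2\le\beta<1$. Uniformly for $\ell/2\le\log p_\tau\le\beta\ell$,*
$$S(N,\tau)=\Big(\frac{\Psi(N,p_\tau)}{\tau}\Big)^{1/2}(\log N)^{o(1)}.$$

**Rudin–Shapiro polynomials.** The gain in Theorem 1.1 b) has the same source as the Rudin–Shapiro identity [R]. We cut the critical primes into blocks and attach to each block two vector-valued polynomials $a,b$ with $\|a\|^2+\|b\|^2\le1$. The block containing $P^+(n)$ enters through $a$, and the earlier blocks enter through $b$. A point $z$ that makes one block's contribution large therefore weakens all later contributions.

An explicit family of Rudin–Shapiro type was asked for in [LW], and deterministic constructions were given by Maurizi and Queffélec [MQ]. In Section 5 we record one with coefficients $0,\pm1$ that attains the constant $1/\sqrt2$ in (1.2).

## 2. Proof of the upper bound in Theorem 1.1

We separate the largest prime factors of $n$ and apply the Bohnenblust–Hille inequality to them, as in Bayart, Pellegrino and Seoane-Sepúlveda [BPS]. The remaining variables are then measured in $L^q$ with $q<2$. Hypercontractivity would lose a factor exponential in the degree at this point, and Lemmas 2.1 and 2.2 replace it.

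Throughout, $N$ is large. The letter $C$ and implied constants are absolute unless a subscript says otherwise.

*Step 1. Smooth numbers.* We use the following facts from [T, Chapter III.5]: $\xi(v)\sim\log v$, $\xi'(v)\asymp1/v$, and
$$\rho(v)\asymp v^{-1/2}\exp\Big(-\int_1^v\xi\Big)\qquad(v\ge1).$$
We also use Hildebrand's theorem [Hi]:
$$\Psi(x,y)\asymp x\,\rho\Big(\frac{\log x}{\log y}\Big)\qquad\big(x\ge y\ge e^{(\log\log x)^2},\ y\text{ large}\big).$$

Put $u_0=L/\ell$, so that $u_0\xi(u_0)=\ell$. For $\ell/3-1\le t\le3\ell$ put
$$y=e^t,\qquad u=L/t,\qquad\alpha=1-\xi(u)/t.$$
Then
$$1-\alpha\asymp1/u_0,\qquad y^{1-\alpha}=1+u\xi(u)\asymp\ell,\qquad y^\alpha\asymp\pi(y).\tag{2.1}$$

The formula for $\rho$ gives $\rho(u-v)\ll\rho(u)e^{v\xi(u)}$ for $0\le v\le u$, and the two sides are comparable when $v\ll\sqrt u$. Hence
$$\Psi(x,y)\ll(x/N)^\alpha\Psi(N,y)\qquad(0<x\le N),\tag{2.2}$$
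with comparable sides when $\log(N/x)\le30\sqrt u\,t$.

Let $\zeta_w=\prod_{p\le w}(1-p^{-\alpha})^{-1}$. The estimates of Chebyshev and Mertens give
$$\log\zeta_w\le\log\log w+O\Big(1+\frac{w^{1-\alpha}}{1+(1-\alpha)\log w}\Big).$$
In particular,
$$\log\zeta_y\ll u_0,\qquad\text{and}\qquad\zeta_w\ll_kL\ \text{ if }\ \log w=ku_0.\tag{2.3}$$

In the same range of $t$,
$$\frac{\Psi(N,e^t)}{\pi(e^t)}\asymp N\ell u_0^{-1/2}e^{F(t)},\qquad F(t)=-t-\int_1^{L/t}\xi.\tag{2.4}$$
Here $F'(\ell)=0$, $-F''\asymp1/\ell$, and $F(\beta\ell)=-(\beta+1/\beta+o(1))\ell$. Outside this range the ratio is at most $Ne^{-(3+o(1))\ell}$. Consequently
$$M(N)\asymp\frac{\Psi(N,e^\ell)}{\pi(e^\ell)}=Ne^{-(2+o(1))\ell},\qquad\sum_t\Big(\frac{\Psi(N,e^t)}{\pi(e^t)}\Big)^{1/2}\ll\big(\ell M(N)\big)^{1/2},\tag{2.5}$$
where the sum is over the integers $t$ of the range.

Finally, a polynomial of degree at most $d$ is bounded by $r^d\|Q\|_\infty$ on the polydisc of radius $r\ge1$. The polynomial in (1.1) has degree at most $2L$. Cauchy's estimate therefore gives, on the torus,
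$$\sum_p|\partial Q/\partial z_p|\le2eL\|Q\|_\infty.\tag{2.6}$$

*Step 2. A transport lemma.* We use Knothe's map [Kn] and the interpolation introduced by McCann [Mc]. The reduction to one complex variable is in the spirit of the dimension-free Remez inequalities of [NSV].

**Lemma 2.1.** *Let $0<\eta\le1/4$. Let $f=f_1\cdots f_n$, where $f_j$ is a measurable function of $z_1,\dots,z_j$ with mean $1$ in $z_j$ and $|f_j-1|\le\eta$. Let $Q$ have degree at most $\eta^{-1/2}$ and satisfy $\|Q\|_\infty\le1$. Then, for $h\ge0$,*
$$\int_{\{f\ge e^h\}}|Q|\le C\big(e^{-3h/4}\|Q\|_1\big)^{1-\theta},$$
*where $\theta\in(0,1)$ depends only on $\eta$ and $\theta\le C/\log(1/\eta)$.*

*Proof.* Write $z_j=e^{2\pi ix_j}$ with $x\in[0,1)^n$, and regard $Q$ as a function of $x$. Put
$$D_j(x)=\int_0^{x_j}(f_j-1)\,dx_j,$$
so that $|D_j|\le\eta$. For $0\le s\le1$ the map $x\mapsto x+sD(x)$ is a triangular bijection of the cube. Its diagonal derivatives are $1-s+sf_j\ge f_j^s$. Changing variables one at a time, starting with the last, gives
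$$\int_{\{f\ge e^h\}}|Q(x+sD(x))|\,dx\le e^{-sh}\|Q\|_1.\tag{2.7}$$

For fixed $x$, the entire function $g(s)=Q(x+sD(x))$ is bounded by $e^{2\pi}$ on the disc $|s|\le\lambda=\eta^{-1/2}$. Slit this disc along $[3/4,1]$, and let $\theta$ be the harmonic measure of the circle as seen from $0$. Comparison with the Green function of $\mathbf C\setminus[3/4,1]$ shows that $\theta\le C/\log\lambda$.

Let $\omega$ be the normalized harmonic measure on the slit; it does not depend on $x$. Subharmonicity of $\log|g|$ and Jensen's inequality give
$$|Q(x)|=|g(0)|\le e^{2\pi}\Big(\int|g(s)|\,d\omega(s)\Big)^{1-\theta}.$$
Integrate over $\{f\ge e^h\}$, and apply Hölder's inequality and (2.7). ∎

*Step 3. Coefficient sums and $L^q$ norms.* Fix an integer $k$ larger than a suitable absolute constant, and let $N$ be large in terms of $k$.

**Lemma 2.2.** *Let $t,y,\alpha$ be as in Step 1. Let $Q=\sum b_mz^m$ involve only primes $p\le y$, have degree at most $2L$, and satisfy $\|Q\|_\infty\le1$. For $j\ge k$, $q=2j/(j+1)$ and $1\le x\le N$,*
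$$\sum_{m\le x}|b_m|\ll_kL^{1/k}\big((x/N)^\alpha\Psi(N,y)\big)^{1/2}\,\|Q\|_q^{1-C/(jku_0)}.$$

*Proof.* Put $\Psi_x=(x/N)^\alpha\Psi(N,y)$. Choose unimodular numbers $\epsilon_m$ so that the polynomial
$$B=\Psi_x^{-1/2}\sum_{m\le x,\ P^+(m)\le y}\epsilon_mz^m$$
satisfies $\sum_{m\le x}|b_m|=\Psi_x^{1/2}\int Q\overline B$. We must bound $\int|QB|$. By (2.2), for every integer $c\geq1$,
$$\sum_{m:\ c\mid m}|\widehat B(m)|^2\ll c^{-\alpha}.\tag{2.8}$$

For any polynomial $G$ and integer $i\ge1$,
$$\|G\|_{2i}^2\le\sum_md_i(m)|\widehat G(m)|^2,\tag{2.9}$$
where $d_i$ is the $i$-fold divisor function. This follows by applying Cauchy–Schwarz to the coefficients of $G^i$, since $d_i$ is submultiplicative. From (2.8), (2.9) and $d_4(m)=\sum_{c\mid m}d_3(c)$ we get $\|B\|_8^2\ll\zeta_y^3$.

Put $w=e^{ku_0}<y$ and $\eta=w^{-1/16}$. Let $V_p$ be the mean of $1+|B|^2$ over the variables $z_{p'}$ with $p'>p$, and let $V_p^-$ be its mean over those with $p'\ge p$. Both are at least $1$.

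Fix $p>w$ and write $B=\sum_{a\ge0}z_p^aB_a$, with $B_a$ free of $z_p$. As before, $\|B_a\|_8^2\ll p^{-a\alpha}\zeta_y^3$. Put
$$H=\sum_{a\ge1}|B_a|,\qquad Z_p=2|B_0|H+H^2,$$
and let $\overline Z_p$ be the mean of $Z_p$ over the variables with $p'>p$. Since $\big||B|^2-|B_0|^2\big|\le Z_p$, we have
$$|V_p-V_p^-|\le2\overline Z_p,\qquad\|\overline Z_p\|_4\ll\zeta_y^3p^{-\alpha/2}.$$

Let $E$ be the set on which $2\overline Z_p>\eta$ for some $p>w$. Its measure is
$$\ll\eta^{-4}\zeta_y^{12}\sum_{p>w}p^{-2\alpha}\ll\zeta_y^{12}w^{-1/2}.$$
The conjugate exponent $q'=2j/(j-1)$ is at most $4$. By (2.3), and because $k$ is large,
$$\int_E|QB|\le\|Q\|_q\|B\|_8|E|^{1/8}\ll\zeta_y^3w^{-1/16}\|Q\|_q\ll\|Q\|_q.\tag{2.10}$$

For $w<p\le y$, put $f_p=V_p/V_p^-$ if $2\overline Z_p\le\eta$, and $f_p=1$ otherwise. The condition involves only the variables preceding $z_p$. So, when the variables with $p\le w$ are fixed, $f=\prod f_p$ satisfies the hypotheses of Lemma 2.1, with $\theta\ll1/(ku_0)$. Outside $E$ we have
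$$1+|B|^2=Vf,$$
where $V$ is the mean of $1+|B|^2$ over the variables with $p>w$.

We have $\|V\|_1\ll1$. Apply (2.9) with $i=2$ in the variables $p\le w$, to each coefficient of $B$ in the other variables. Together with (2.8) this gives $\|V\|_2\ll\zeta_w\ll_kL$. Interpolating,
$$A:=\|V^{1/2}\|_{q'}\le\|V\|_1^{1/2-1/j}\|V\|_2^{1/j}\ll_kL^{1/k}.$$

Let $h_0\ge0$. On $E^c\cap\{f<e^{h_0}\}$ we have $|B|^{q'}\le V^{q'/2}f\,e^{h_0(q'/2-1)}$. Since $f$ has mean $1$ in the variables $p>w$, this set contributes at most
$$Ae^{h_0/(2j)}\|Q\|_q$$
to $\int|QB|$.

On $E^c\cap\{e^h\le f<e^{h+1}\}$ we have $|B|\le V^{1/2}e^{(h+1)/2}$. Apply Lemma 2.1 in the variables $p>w$, then Hölder's inequality in the others. As $\theta\le1/15$, this set contributes
$$\ll Ae^{-h/5}\|Q\|_q^{1-\theta}.$$

Sum over $h=h_0,h_0+1,\dots$ and choose $h_0=5\theta\log(1/\|Q\|_q)$. Together with (2.10), this gives $\int|QB|\ll A\|Q\|_q^{1-5\theta/(2j)}$. ∎

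*Step 4. The largest prime factors.* Let $Q=\sum_{n\le N}c_nz^n$ satisfy $\|Q\|_\infty\le1$. Prime factors are counted with multiplicity. We first dispose of two sets of integers.

The first consists of the $n$ with $P^+(n)>e^{3\ell}$. Helson's inequality [He] states that $\sum|\widehat G(m)|^2/d_2(m)\le\|G\|_1^2$. Applied to $\partial Q/\partial z_p$, it gives
$$\sum_{n:\ p\mid n}|c_n|\ll(NL/p)^{1/2}\|\partial Q/\partial z_p\|_1.$$
By (2.6), the first set contributes $\ll L^{3/2}\sqrt N\,e^{-3\ell/2}$. We may now set $z_p=0$ for $p>e^{3\ell}$.

The second set consists of the remaining $n$ that have fewer than $k$ prime factors above $y_1=e^{\lfloor\ell/3\rfloor}$. By (2.2) with $y=y_1$, their number is
$$\ll\Psi(N,y_1)\Big(1+\sum_{p\le e^{3\ell}}p^{-\alpha}\Big)^k\le Ne^{-(3+o(1))\ell}.$$
By Cauchy–Schwarz and Parseval, they contribute at most $\sqrt N\,e^{-(3/2+o(1))\ell}$. Both contributions are $o(M(N)^{1/2})$.

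Every other $n$ lies in exactly one set $\mathcal N_t$, with $t$ an integer and $\lfloor\ell/3\rfloor\le t\le3\ell$. Here $\mathcal N_t$ consists of the integers with at least $k$ prime factors above $e^t$ and fewer than $k$ above $e^{t+1}$.

**Proposition 2.3.** *For each such $t$,*
$$\sum_{n\in\mathcal N_t}|c_n|\ll_kL^{C/k}\Big(\frac{\Psi(N,e^t)}{\pi(e^t)}\Big)^{1/2}.$$

*Proof.* Put $y=e^t$. Fix $j\ge k$ and put $q=2j/(j+1)$. Write the part of $Q$ that is homogeneous of degree $j$ in the variables $p>y$ as $\sum_rz^rQ_r$. Here $r$ is a product of $j$ primes from $(y,e^{3\ell}]$, and $Q_r$ involves only primes $p\le y$. This part, and each $Q_r$, is bounded by $1$.

By [DFOOS], the coefficients of a $j$-homogeneous polynomial bounded by $1$ have $\ell^q$ norm at most $C^j$. Apply this for fixed $(z_p)_{p\le y}$ and integrate:
$$\Big(\sum_r\|Q_r\|_q^q\Big)^{1/q}\le C^j.$$

Let $\vartheta=C/(jku_0)\le1/2$ be the quantity in the exponent of Lemma 2.2, and put $\beta_r=\|Q_r\|_q^{1-\vartheta}$. Then
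$$\beta_r\le e^{20j\ell\vartheta}\|Q_r\|_q+e^{-10j\ell}.$$
There are at most $e^{3j\ell}$ values of $r$, and $\ell/u_0\le\log L$. Hence $\|\beta\|_{\ell^q}\le C^jL^{C/k}$.

Let $\mathcal R_j$ be the set of those $r\le N$ with fewer than $k$ prime factors above $ey$. Apply Lemma 2.2 to $Q_r$ with $x=N/r$, and then Hölder's inequality in $r$. The terms under consideration contribute
$$\ll_kC^jL^{C/k}\Psi(N,y)^{1/2}\,y^{-\alpha/2}\Big(\sum_{r\in\mathcal R_j}g(r)\Big)^{(j-1)/(2j)},\tag{2.11}$$
where $g$ is completely multiplicative and $g(p)=p^{-\alpha}(p/y)^{-\alpha/(j-1)}$.

By (2.1),
$$\sum_{e^iy<p\le e^{i+1}y}g(p)\ll\exp\Big\{i\Big(1-\alpha-\frac\alpha{j-1}\Big)\Big\}.$$
Sum this over $0\le i\le3\ell$. If $\alpha/(j-1)\ge2(1-\alpha)$, the result is $O(j)$. Otherwise $j\gg u_0$, and the result is $L^{O(1)}=j^{O(1)}$. The term $i=0$ is $O(1)$. So, for any fixed $C_0\ge1$,
$$\sum_{r\in\mathcal R_j}g(r)\le j^{Ck}\,C_0^{k-j}\prod_{y<p\le ey}\big(1-C_0g(p)\big)^{-1}\ll_{k,C_0}j^{Ck}C_0^{-j}.$$
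Choose $C_0$ large enough that (2.11) is summable over $j\ge k$. The proposition follows because $y^\alpha\asymp\pi(y)$. ∎

Summing over $t$ with (2.5) gives $S(N)\ll_kL^{C/k}(\ell M(N))^{1/2}$. Since $k$ is arbitrarily large and $\sqrt\ell=L^{1/4+o(1)}$, the upper bound is proved.

## 3. Proof of the lower bound in Theorem 1.1

*Step 1. A vector-valued Rudin–Shapiro identity.* Let $R\ge2$ and $n>R^2$ be integers. Split the integers of $(Rn,R^2n]$ into the intervals
$$I_i=((i-1)n,in],\qquad R<i\le R^2,$$
and put $\omega(\nu)=1/((i-1)n)$ for $\nu\in I_i$. Call a set $S$ *admissible* if it has at most one element in each $I_i$, and put
$$\mathbf p(S)=R^{-1}\prod_{\nu\in S}\omega(\nu).$$
This is the law of the random set that meets each $I_i$ independently with probability $1/i$, in a uniformly chosen point. Its mean cardinality is at most $\log R$.

**Lemma 3.1.** *There are polynomials $U_1,\dots,U_R$ in the variables $z_\nu$, $Rn<\nu\le R^2n$, with values in $\mathbf C^D$ and $D\le2Rn$, such that*
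$$\sum_{r=1}^R\|U_r(z)\|^2=1\quad\text{on the torus.}$$
*In each $U_r$, the coefficient of $\prod_{\nu\in S}z_\nu$ has squared norm $\mathbf p(S)/R$ for every admissible $S$. All other coefficients vanish.*

*Proof.* We descend from $i=R^2$ to $i=R$. At stage $i$ there are $i$ polynomials $U_1,\dots,U_i$, with values in $\mathbf C^{D_i}$, in the variables of the intervals $I_{i'}$ with $i'>i$. They satisfy two conditions:

- $\sum_r\|U_r\|^2=1$ on the torus.
- In each $U_r$, the coefficient of every admissible $S$ in these variables is a multiple of a basis vector, with squared norm $R^{-2}\prod_{\nu\in S}\omega(\nu)$. There are no other coefficients.

Start with $D_{R^2}=1$ and $U_r=1/R$. To pass from $i$ to $i-1$, perform two operations on $U_i$.

First, pad it with zeros to a dimension divisible by $n$ and cut it into blocks of length $n$. Apply the unitary Fourier matrix of order $n$ to each block, and multiply the $n$ coordinates of each block by the $n$ variables of $I_i$. The pointwise norm is unchanged. Each old coefficient produces one coefficient for every $\nu\in I_i$. It is again a multiple of a basis vector, with squared norm divided by $n$.

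Second, pad to a dimension divisible by $i-1$ and apply the unitary Fourier matrix of order $i-1$ to each block of that length. Let $W_r$ consist of the $r$-th coordinates of these blocks. The coefficients of $W_r$ are multiples of basis vectors, with squared norm divided further by $i-1$.

Replacing $U_r$ by $U_r\oplus W_r$, for $r\le i-1$, preserves both conditions. The total dimension $iD_i$ increases by less than $n+i$. At the end,
$$RD\le R^2+R^2(n+R^2)\le2R^2n.\qquad∎$$

*Step 2. The polynomial.* Take $t=\ell$ in Step 1 of Section 2. Thus $y=e^\ell$, $u=L/\ell$, $\alpha=1-1/u$ and $y^{1-\alpha}=1+\ell$. Put
$$R=\lceil L\rceil,\qquad K=\Big\lfloor\frac{\sqrt u}{\log R}\Big\rfloor,\qquad J=\lceil10\log R\rceil,\qquad\kappa=N^{-\alpha}\Psi(N,y).$$
Let $\tau_0$ be the least multiple of $R$ with $\tau_0\ge\pi(y)$, and put $\tau_k=R^k\tau_0$. For $1\le k\le K$, the *$k$-th block* consists of the primes $p_\nu$ with $\tau_{k-1}<\nu\le\tau_k$. All these primes satisfy $\log p_\nu=\ell+O(\sqrt u)$. By the prime number theorem,
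$$p_\nu^\alpha=\nu\big(1+O(u^{-1/2})\big).\tag{3.1}$$

Apply Lemma 3.1 to the $k$-th block, with $n=\tau_{k-1}/R$ and with $z_{p_\nu}$ in the role of $z_\nu$. Then $D\le2\tau_{k-1}$. Let $U_r^{[j]}$ be the homogeneous part of $U_r$ of degree $j$, and set
$$a_k=\bigoplus_{1\le j\le J}U_1^{[j]},\qquad b_k=\bigoplus_{r\ge2}\ \bigoplus_{j\ge0}U_r^{[j]}.$$
Averaging the identity of Lemma 3.1 over the rotations $z\mapsto e^{i\theta}z$ gives $\|a_k\|^2+\|b_k\|^2\le1$. Define
$$A_k(z)=b_1(z)\otimes\dots\otimes b_{k-1}(z)\otimes a_k(z)=\sum_m\widehat A_k(m)z^m.$$
By telescoping,
$$\sum_{k=1}^K\|A_k(z)\|^2\le1\quad\text{on the torus.}\tag{3.2}$$

By (2.2), there is an absolute constant $C_1$ such that
$$\Psi(x/e,y)-\Psi(x/e^{C_1},y)\gg\kappa x^\alpha\qquad\big(0\le\log(N/x)\le20\sqrt u\,\ell\big).\tag{3.3}$$
Fix a smooth function $0\le\phi\le1$, compactly supported in $(-\infty,0)$ and equal to $1$ on $[-C_1,-1]$, such that $|\widehat\phi(t)|\ll e^{-\sqrt{|t|}}$. A cutoff of Gevrey order less than $2$ has this decay.

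Below, $s$ runs over the integers $s\le N$ with $P^+(s)\le y$. Let $G_{k,s}$ be independent standard complex Gaussian vectors of the same dimension as $A_k$. Put
$$\Delta_k(z)=\sum_{m,s}\phi\Big(\log\frac{ms}N\Big)\,s^{-\alpha/2}\,\big(\widehat A_k(m)\cdot G_{k,s}\big)\,z^{ms},\qquad Q=\sum_{k=1}^K\tau_{k-1}^{-1/2}\Delta_k.$$
Only integers $ms\le N$ occur in $Q$. Distinct triples $(k,m,s)$ give distinct integers, because $k$ is the block of the largest prime factor.

*Step 3. The supremum.* Write $z^{(t)}=(z_pp^{it})_p$ and $d\mu(t)=(1+t^2)|\widehat\phi(t)|^2dt$. Put
$$\sigma_k(z)^2=\int\|A_k(z^{(t)})\|^2d\mu(t),\qquad\delta_k(z,\tilde z)^2=\int\|a_k(z^{(t)})-a_k(\tilde z^{(t)})\|^2d\mu(t).$$
By (3.2),
$$\sum_k\sigma_k(z)^2\ll1.\tag{3.4}$$

**Lemma 3.2.** *We have $\mathbf E|\Delta_k(z)|^2\ll\kappa\,\sigma_k(z)^2$. If $z$ and $\tilde z$ agree in their first $\tau_{k-1}$ coordinates, then*
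$$\mathbf E|\Delta_k(z)-\Delta_k(\tilde z)|^2\ll\kappa\,\delta_k(z,\tilde z)^2,\qquad|\sigma_k(z)-\sigma_k(\tilde z)|\le\delta_k(z,\tilde z).$$

*Proof.* Put
$$\Phi(v)=\sum_m\phi(v+\log m)\widehat A_k(m)z^m=\frac1{2\pi}\int\widehat\phi(t)e^{itv}A_k(z^{(t)})\,dt.$$
Then
$$\mathbf E|\Delta_k(z)|^2=\sum_ss^{-\alpha}\|\Phi(\log(s/N))\|^2.$$
By (2.2), the integers $s$ with $\log(s/N)$ in a given unit interval satisfy $\sum s^{-\alpha}\ll\kappa$. The maximum of $\|\Phi\|^2$ on that interval is at most a constant times the integral of $\|\Phi\|^2+\|\Phi'\|^2$ over it. Summing over the intervals and using Plancherel's theorem proves the first estimate.

The same argument applies to the difference. There we use
$$\|A_k(z^{(t)})-A_k(\tilde z^{(t)})\|\le\|a_k(z^{(t)})-a_k(\tilde z^{(t)})\|,$$
which holds because the factors $b_1,\dots,b_{k-1}$ coincide and have norm at most $1$. This inequality also gives the last assertion. ∎

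The $k$-th block has about $R\tau_{k-1}$ variables. Its metric entropy for $\delta_k$ is much smaller.

**Lemma 3.3.** *The torus can be partitioned into at most $\exp(C\tau_{k-1}\log^7L)$ sets of $\delta_k$-diameter $O(1/L)$.*

*Proof.* Let $p_*=p_{\tau_{k-1}}$. The primes of the $k$-th block satisfy $0\le\log(p/p_*)\le2\log R$. Multiply the component of degree $j$ of $a_k(z^{(t)})$ by $p_*^{-ijt}$, which does not change distances. We obtain an exponential sum $E_z(t)$ with values in the unit ball of $\mathbf C^{JD}$ and frequencies in $[0,\Sigma]$, where $\Sigma=2J\log R$. By Bernstein's inequality, its derivative of order $i$ has norm at most $\Sigma^i$.

Put $T=\log^3L$ and $I=\lceil10\Sigma T\rceil$. The set $|t|>T$ has $\mu$-measure $O(L^{-2})$. On $[-T,T]$, the function $E_z$ differs from its Taylor polynomial of degree less than $I$ by at most $(\Sigma T)^I/I!\le1/L$.

For the supremum norm on $[-T,T]$, these Taylor polynomials lie in the ball of radius $2$ of a space of complex dimension $IJD\ll\tau_{k-1}\log^6L$. The volume bound covers this ball by $(CL)^{2IJD}$ balls of radius $1/L$. ∎

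Let $\mathcal G$ be the grid of points whose coordinates are roots of unity of order $\lceil100L\rceil$. By (2.6),
$$\|Q\|_\infty\le2\max_{\mathcal G}|Q|.$$
In its first $\tau$ coordinates, the grid has at most $\exp(C\tau\log L)$ points.

The process $\Delta_k$ depends only on the first $\tau_k$ coordinates. Group the grid points according to their first $\tau_{k-1}$ coordinates and their cell in Lemma 3.3. There are at most $\exp(C\tau_{k-1}\log^7L)$ groups. Choose a representative $\tilde z$ in each.

By Lemma 3.2 and the Gaussian tail bound, the following estimates hold with probability at least $9/10$, simultaneously for all $k$ and all $z\in\mathcal G$:
$$|\Delta_k(\tilde z)|\ll(\kappa\tau_{k-1}\log^7L)^{1/2}\sigma_k(\tilde z),\qquad|\Delta_k(z)-\Delta_k(\tilde z)|\ll(\kappa\tau_k\log L)^{1/2}/L.$$
Since $\tau_k=R\tau_{k-1}$, they imply
$$\tau_{k-1}^{-1/2}|\Delta_k(z)|\ll(\kappa\log^7L)^{1/2}\big(\sigma_k(z)+L^{-1/2}\big).$$
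We have $K\le L^{1/2}$. By (3.4) and Cauchy–Schwarz, with probability at least $9/10$,
$$\|Q\|_\infty\ll(\kappa K\log^7L)^{1/2}.\tag{3.5}$$

*Step 4. The coefficients.* Let $\mathbf p_k$ be the law of the product $m$ of the primes in independent $\mathbf p$-distributed subsets of the first $k$ blocks. Call $m$ *good* if it lies in the support of $\mathbf p_k$, has at most $10\sqrt u$ prime factors in all, and has between $1$ and $J$ prime factors in the $k$-th block.

The mean total number of factors is at most $k\log R\le\sqrt u$, and the $k$-th block is missed with probability $1/R$. By Markov's inequality, the good integers have probability at least $1/2$.

For good $m$ we have $\log m\le20\sqrt u\,\ell$. By (3.1) and Lemma 3.1,
$$\mathbf p_k(m)\asymp R^{-k}m^{-\alpha},\qquad\|\widehat A_k(m)\|^2=\Big(1-\frac1R\Big)^{k-1}\frac{\mathbf p_k(m)}R\asymp\frac{\mathbf p_k(m)}R.$$
Therefore
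$$\sum_{m\text{ good}}\|\widehat A_k(m)\|\,m^{-\alpha/2}\gg R^{(k-1)/2}=\Big(\frac{\tau_{k-1}}{\tau_0}\Big)^{1/2}.$$
For each good $m$,(3.3) gives
$$\sum_s\phi\big(\log(ms/N)\big)s^{-\alpha/2}\gg\kappa(N/m)^{\alpha/2}.$$

Let $X$ be the sum of the moduli of the coefficients of $Q$. Each coefficient is a centered complex Gaussian variable, so
$$\mathbf EX\gg K\kappa N^{\alpha/2}\tau_0^{-1/2},\qquad\mathbf EX^2\le\frac4\pi(\mathbf EX)^2.$$
By the Paley–Zygmund inequality, $X\ge\mathbf EX/2$ with probability at least $\pi/16>1/10$. Some realization therefore satisfies both this and (3.5). It follows that
$$S(N)\gg\Big(\frac{K\,\Psi(N,y)}{\tau_0\log^7L}\Big)^{1/2}.$$
By (2.5), $\Psi(N,y)/\tau_0\asymp M(N)$, and $K\asymp L^{1/4}(\log L)^{-5/4}$. This proves the lower bound. ∎

## 4. Proof of Theorem 1.2

Let $Q$ be supported on $\mathcal E_\tau$ and bounded by $1$. In Step 4 of Section 2, the first discarded set is now empty, and only the values $t<\log p_\tau$ occur.

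By (2.4), $\Psi(N,p_\tau)/\tau\ge Ne^{-(5/2+o(1))\ell}$. The second discarded set is therefore still negligible.

For $t\le\beta\ell$ we have $F'(t)\ge c_\beta>0$. So the bounds of Proposition 2.3 are dominated by a geometric progression, and
$$S(N,\tau)\ll_{k,\beta}L^{C/k}\big(\Psi(N,p_\tau)/\tau\big)^{1/2}$$
for every large $k$.

Conversely, place independent signs on $\mathcal E_\tau$. Hoeffding's inequality on the grid $\mathcal G$ gives a realization with supremum $\ll(\Psi(N,p_\tau)\,\tau\log L)^{1/2}$. Its coefficient sum is $\Psi(N,p_\tau)$. ∎

## 5. Other results

We end with the explicit example announced in Section 1. It is the matrix chain of [BH], see also [MQ], with the primes taken from consecutive dyadic intervals.

Put $m=\lfloor\sqrt{2L/\log L}\rfloor$, and let $b$ be the largest integer with $\prod_{i=1}^m2^{b+i+1}\le N$. Then $b\log2\sim\ell$ and $m=o(b)$. Let $2^c$ be the least power of $2$ exceeding $4b$, and put $n_i=2^{b+i-c}$.

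For large $N$ the interval $(2^{b+i},2^{b+i+1}]$ contains at least $n_i$ primes. Denote the first $n_i$ of them by $q_i(x)$, $0\le x<n_i$. Let $x\cdot x'$ be the number of binary places in which both $x$ and $x'$ have the digit $1$.

**Proposition 5.1.** *The polynomial*
$$\mathcal D(t)=\sum_{x_1,\dots,x_m}(-1)^{x_1\cdot x_2+\dots+x_{m-1}\cdot x_m}\big(q_1(x_1)\cdots q_m(x_m)\big)^{-it}$$
*has length at most $N$. The sum of the moduli of its coefficients is at least*
$$\sqrt N\exp\Big\{-\Big(\frac1{\sqrt2}+o(1)\Big)\sqrt{\log N\log\log N}\Big\}\,\sup_t|\mathcal D(t)|.$$

*Proof.* The $n_{i+1}\times n_i$ matrix $((-1)^{x'\cdot x})$ has orthogonal columns of norm $\sqrt{n_{i+1}}$. Summing successively over $x_1,\dots,x_m$ gives
$$|\mathcal D(t)|\le(n_1\cdots n_m)^{1/2}n_m^{1/2}.$$
There are $n_1\cdots n_m$ coefficients, all equal to $\pm1$. By the maximality of $b$,
$$n_1\cdots n_m\ge N2^{-m(c+2)}=Ne^{-(1+o(1))\ell},$$
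while $n_m=e^{(1+o(1))\ell}$. The ratio is thus at least $\sqrt N\,e^{-(1+o(1))\ell}$. ∎
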